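\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\RSp}{R-Spec}

\begin{document}

\title{Pseudo-immersions and rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth map $\Phi$ is a pseudo-immersion if every continuous curve $g$ such that $\Phi\circ g$ is smooth is itself smooth. We prove that a pseudo-immersion between manifolds of the same dimension is a local diffeomorphism, extending to all dimensions a theorem of Joris and Preissmann in the plane. We show that a hereditarily birational polynomial map is a pseudo-immersion if and only if it contracts no complex rational curve through a real point. It follows that the pseudo-immersions do not form a semialgebraic subset of the polynomial maps of bounded degree.
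\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the maps that detect the smoothness of curves. The subject starts with a theorem of Joris \cite{J}: a real function $g$ is smooth as soon as $g^2$ and $g^3$ are smooth. Thus the map $t\mapsto(t^2,t^3)$ has the universal property of an immersion although it is singular. Other proofs and extensions were given by Duncan, Krantz and Parks \cite{DKP} and by Amemiya and Masuda \cite{AM}. More recently the theorem has been carried over to ultradifferentiable classes \cite{Th,NRS}, and it has been used to compare the various notions of submanifold \cite{KMW}.

In 1987 Joris and Preissmann \cite{JP} studied the germs $(\R^n,0)\to(\R^m,0)$ with this property, under the name of pseudo-immersions. They determined them for $n=1$, where the answer is a coprimality condition on the exponents of the Taylor series. In several variables they proved that a pseudo-immersion $(\R^2,0)\to(\R^2,0)$ is a diffeomorphism. They also showed that $g\mapsto(g^2,g^3)$ is a pseudo-immersion on the complex numbers but not on the quaternions. This leaves two problems, which to our knowledge have not been answered in the literature. Are there singular pseudo-immersions with $m=n\geq3$? What replaces the coprimality condition in several variables?

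We solve the first problem completely. We solve the second one for the polynomial maps which, like those of Joris, can be inverted by finitely many rational formulas. This class is large enough to show that no semialgebraic criterion exists. We do not obtain a classification of all pseudo-immersions with $m>n$.

Here is the plan. The second section collects the real algebra we use. A polynomial map is called hereditarily birational if it is injective on real prime ideals and preserves their residue fields. Conditions of this kind come from the hereditarily rational functions of Koll\'ar and Nowak \cite{KN}. For integral extensions, and with central ideals in place of real ones, they define the seminormalizations of Fichou, Monnier and Quarez \cite{FMQ} and of Monnier \cite{Mo}. Here we make no integrality assumption. The third section contains two lemmas on smooth curves.

In the fourth section we prove that every smooth pseudo-immersion $(\R^n,0)\to(\R^n,0)$ is a diffeomorphism. Hence singular pseudo-immersions exist exactly when $m>n$.

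The fifth section contains the main result: a hereditarily birational polynomial map $\Phi:\R^n\to\R^m$ is a pseudo-immersion on an open set $U$ if and only if no rational curve of $\C^n$ through a point of $U$ lies in a fibre of $\Phi$. A rational curve in a fibre is an obstruction for every polynomial map. For the converse we turn a non-smooth curve into a meromorphic map on a non-archimedean disc, and we extract a rational curve from one of its poles by a rescaling in the manner of Brody \cite{Br}.

The last section gives applications. We extend the theorem of Joris to all finite extensions that are bijective and equiresidual on real prime ideals. We determine the finite dimensional algebras in which his theorem holds. Finally we show that deciding whether a polynomial map is a pseudo-immersion contains the problem of deciding whether a point of a complex variety lies on a rational curve. Applied to a K3 surface, this proves that the pseudo-immersions of degree at most $5$ on $\R^6$ do not form a semialgebraic set.

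\section{Real algebra}

\subsection{Hereditarily birational maps}

We refer to \cite{BCR} for real ideals and for the Tarski--Seidenberg principle. The set of real prime ideals of a ring $A$ is denoted by $\RSp A$. A map between spectra is equiresidual if it induces isomorphisms of residue fields.

Let $X\subset\R^n$ be a real algebraic set, with ideal $\mathcal I(X)\subset\R[x]$ and coordinate ring $\R[X]$. For a field $K\supset\R$ we denote by $X(K)\subset K^n$ the zero set of $\mathcal I(X)$. A polynomial map $\Phi:\R^n\to\R^m$ gives a morphism $\Phi^*:\R[y]\to\R[X]$, where $y=(y_1,\ldots,y_m)$.

\begin{defn}
We say that $\Phi$ is hereditarily birational on $X$ if the map $\RSp\R[X]\to\RSp\R[y]$ is injective and equiresidual.
\end{defn}

This means that $\Phi$ is inverted by a finite list of rational formulas, as in \cite{KN}.

\begin{prop}\label{formulas}
The following properties are equivalent:
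\begin{enumerate}
\item[1)] $\Phi$ is hereditarily birational on $X$.
\item[2)] There are $b_1,\ldots,b_l\in\R[y]$ and $a_1,\ldots,a_l\in\R[y]^n$ with the following property. For every real closed field $K\supset\R$ and every $x\in X(K)$, some $b_j(\Phi(x))$ is non-zero, and for the first such $j$ we have
$$x=a_j(\Phi(x))/b_j(\Phi(x)).$$
\end{enumerate}
In that case $\Phi$ is injective on $X(K)$ for every real closed field $K\supset\R$.
\end{prop}

\begin{proof}
Assume 1), and suppose that $b_1,\ldots,b_{j-1}$ have been chosen. Let $I$ be the intersection of the real prime ideals of $\R[X]$ containing $\Phi^*b_1,\ldots,\Phi^*b_{j-1}$. If $I=\R[X]$ we stop.

Otherwise the minimal primes $\q_1,\ldots,\q_r$ of $I$ are real \cite[Lem. 4.1.5]{BCR}, so their contractions $\p_1,\ldots,\p_r$ are distinct. Number them so that $\p_1$ is minimal among them, and choose $e\in(\p_2\cap\cdots\cap\p_r)\setminus\p_1$. By equiresiduality there are $b\notin\p_1$ and $a\in\R[y]^n$ with $(\Phi^*b)x\equiv\Phi^*a$ modulo $\q_1$. Put $b_j=eb$ and $a_j=ea$. Then $(\Phi^*b_j)x\equiv\Phi^*a_j$ modulo $I$, and $\Phi^*b_j\notin I$. So the ideals $I$ increase strictly and the process stops. Since the kernel of the evaluation at a point of $X(K)$ is a real prime ideal, we get 2).

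Assume 2). Let $\q$ be a real prime ideal with contraction $\p$. Apply 2) to the point defined by $\q$ over a real closure of its residue field. The index $j$ is the first one with $b_j\notin\p$. The formula shows that the two residue fields agree, and that $\q$ is the kernel of the morphism $x\mapsto a_j/b_j$ to the residue field of $\p$. This gives 1).

The last assertion is clear from 2).
\end{proof}

\begin{ex}\label{exh}
Let $h=(h_1,\ldots,h_r)$ be polynomials whose only common zero in $\R^n$ is the origin. The map
$$\Phi_h(x)=\bigl((h_j(x))_j,\ (h_j(x)x_k)_{j,k}\bigr)$$
is hereditarily birational on $\R^n$. Indeed $x_k=\sum_jh_j\cdot(h_jx_k)/\sum_jh_j^2$ when the denominator is non-zero, and $x=0$ otherwise. The complex fibre of $\Phi_h$ over $0$ is $\{h=0\}\subset\C^n$, and every other complex fibre has at most one point.
\end{ex}

\subsection{Asymptotic numbers}\label{asympt}

We recall a construction of Robinson \cite{Ro}. Fix a non-principal ultrafilter $\omega$ on the positive integers and a sequence $r_\nu\in(0,1)$ tending to $0$. Let $\rho$ be the class of $(r_\nu)$ in the ultrapower of $\R$. The elements bounded by some power of $\rho^{-1}$ form a convex valuation ring, whose maximal ideal consists of the elements bounded by every power of $\rho$. Its residue field $K$ is real closed and contains $\R$. We write $[u_\nu]\in K$ for the class of a sequence.

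The formula
$$\|[u_\nu]\|=2^{-\lim_\omega\log|u_\nu|/\log r_\nu}$$
defines a non-archimedean absolute value, for which $K$ is complete \cite{Lu}. It takes all positive real values, it is trivial on $\R$, and $\|\rho\|=1/2$. The ring $K^\circ=\{\|u\|\leq1\}$ is convex, so its residue field $k$ is again a real closed extension of $\R$. The absolute value extends to the algebraically closed field $L=K(i)$, with valuation ring $L^\circ$ and residue field $k(i)$. The norm of a vector is the maximum of the norms of its components.

Let $K\langle S\rangle$ be the ring of power series whose coefficients tend to $0$. We use the following consequences of the Weierstrass preparation theorem \cite[Ch. 5]{BGR}. A non-zero element of $K\langle S\rangle$ has finitely many zeros in $L^\circ$. An element of the fraction field of $K\langle S\rangle$ without poles in $L^\circ$ belongs to $K\langle S\rangle$.

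Fix $s_0\in L^\circ$. For $0<r\leq1$ the Gauss norm
$$\Bigl\|\sum_jc_j(S-s_0)^j\Bigr\|_r=\max_j\|c_j\|r^j$$
is multiplicative, so it extends to the fraction field. For a non-zero element $H$ of this field we have the following properties, which are checked on a numerator and a denominator.
\begin{enumerate}
\item[(a)] $\|H\|_1$ does not depend on $s_0$, and $\|H(s)\|=\|H\|_1$ for all $s\in K^\circ$ outside finitely many residue classes.
\item[(b)] $\|H\|_r$ is continuous in $r$. It tends to infinity as $r\to0$ if $s_0$ is a pole of $H$.
\item[(c)] Let $\lambda\in K$ with $\|\lambda\|=r<1$. Reducing $H(s_0+\lambda Z)$ defines a ring morphism from $\{H\mid\|H\|_r\leq1\}$ to $k(i)(Z)$, with kernel $\{H\mid\|H\|_r<1\}$. If the reduction of $H$ is non-zero of degree $d$, then $\|H\|_{r'}=(r'/r)^d$ for $r'$ slightly larger than $r$.
\end{enumerate}
In (c), the degree of a rational function is the degree of its numerator minus that of its denominator.

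\section{Smooth curves and pseudo-immersions}

Throughout, smooth means $C^\infty$.

\begin{defn}
Let $\Phi$ be a smooth map defined near a subset $U$ of $\R^n$. It is a pseudo-immersion on $U$ if, for every open interval $I$ and every continuous map $g:I\to U$, the smoothness of $\Phi\circ g$ implies that of $g$.

A smooth germ $\Phi:(\R^n,0)\to(\R^m,0)$ is a pseudo-immersion if the same implication holds for continuous germs $g:(\R,0)\to(\R^n,0)$.
\end{defn}

A pseudo-immersion satisfies uniform bounds. The proof joins a sequence of curves into a single one, as in the general curve lemma \cite[12.2]{KM}.

\begin{lem}\label{splice}
Let $\Phi:(\R^n,0)\to(\R^m,0)$ be a pseudo-immersion. Let $g_\nu:[-1,1]\to\R^n$ be continuous maps tending uniformly to $0$. Assume that the maps $\Phi\circ g_\nu$ are smooth and form a bounded sequence in $C^j$ for every $j$. Then $g_\nu$ is smooth near $0$ for large $\nu$, and for every $k$ the sequence $g_\nu^{(k)}(0)$ is bounded.
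\end{lem}

\begin{proof}
Suppose not, and put $\ell_\nu=2^{-\nu}$. After passing to a subsequence, all the $g_\nu$ take values in a ball on which $\Phi$ is defined, we have $|g_\nu(0)|\leq\ell_\nu^\nu$, and one of the following holds:
\begin{enumerate}
\item[(i)] no $g_\nu$ is smooth near $0$;
\item[(ii)] all $g_\nu$ are smooth near $0$, and $|g_\nu^{(k)}(0)|\geq\nu\ell_\nu^{-\nu k}$ for a fixed $k$.
\end{enumerate}

Choose a smooth function $\theta:[1,2]\to[-1,1]$ with compact support in $(3/2,2)$ such that $\theta(u)=u-7/4$ near $7/4$. Choose a smooth function $\beta:[1,2]\to[0,1]$ equal to $1$ near $1$ and to $0$ near $[3/2,2]$. Put $g(t)=0$ for $t\leq0$ and
$$g(\ell_\nu u)=g_\nu\bigl(\ell_\nu^\nu\theta(u)\bigr)+\beta(u)\bigl(g_{\nu+1}(0)-g_\nu(0)\bigr),\qquad 1\leq u\leq2.$$
The map $g$ is continuous, and it is constant near each point $\ell_\nu$.

Since $\theta$ and $\beta$ have disjoint supports, $\Phi\circ g$ is smooth on $[\ell_\nu,2\ell_\nu]$. For every $j\geq0$ its $j$-th derivative there is bounded by $C_j\ell_\nu^{\nu-j}$, with $C_j$ independent of $\nu$. Hence $\Phi\circ g$ is smooth, and flat at $0$.

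In case (i), $g$ is not smooth near any of the points $7\ell_\nu/4$. In case (ii), we have $|g^{(k)}(7\ell_\nu/4)|\geq\nu$. In both cases the germ $g$ is not smooth, a contradiction.
\end{proof}

\begin{cor}\label{germ}
A smooth germ is a pseudo-immersion if and only if it has a representative which is a pseudo-immersion on a neighbourhood of $0$.
\end{cor}

\begin{proof}
One implication is clear. If there is no such neighbourhood, there are continuous curves $\gamma_\nu$, bounded by $1/\nu$ and not smooth near $0$, such that $\Phi\circ\gamma_\nu$ is smooth. Put $g_\nu(t)=\gamma_\nu(\varepsilon_\nu t)$, with $\varepsilon_\nu>0$ so small that the derivatives of $\Phi\circ g_\nu$ of orders $1,\ldots,\nu$ are bounded by $1$ on $[-1,1]$. By Lemma \ref{splice} the germ is not a pseudo-immersion.
\end{proof}

To prove smoothness we use a classical criterion of Campanato type \cite{Ca}.

\begin{lem}\label{campanato}
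Let $g$ be continuous on a compact interval $I_0$ and let $N\geq1$. Assume there are $d$ and $C$ such that, on every interval $[t-r,t+r]\subset I_0$, the map $g$ differs by at most $Cr^N$ from some polynomial map of degree at most $d$. Then $g$ is of class $C^{N-1}$ in the interior of $I_0$.
\end{lem}

\begin{proof}
Choose a smooth function $\psi$ supported in $(-1,1)$, with integral $1$ and with vanishing moments of orders $1,\ldots,d$. Put $\psi_r(t)=r^{-1}\psi(t/r)$. The kernel $\psi_r-\psi_{r/2}$ and its derivatives annihilate the polynomials of degree at most $d$. So the $j$-th derivative of $g*(\psi_r-\psi_{r/2})$ is $O(r^{N-j})$ on compact subsets of the interior. Summing over dyadic $r$, we see that $g*\psi_{2^{-\nu}}$ converges there in $C^{N-1}$. Its limit is $g$.
\end{proof}

\section{Pseudo-immersions in equal dimensions}

For a germ $(\R^n,0)\to(\R^n,0)$ that is known to be injective, the theorem of this section follows from invariance of domain and Boman's theorem \cite{Bo}. Injectivity is not part of the definition, and we argue differently. We start with a special case of Tougeron's implicit function theorem \cite{To}.

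\begin{lem}\label{tougeron}
Let $\Psi:(\R^n,0)\to(\R^n,0)$ be smooth and let $v,w\in\R^n$. Assume that $s\mapsto\det d\Psi(sv)$ has finite order $e\geq0$ at $0$, so that $B(s)=s^ed\Psi(sv)^{-1}$ is smooth. There is a smooth germ $y(s,\eta)$ such that
$$\Psi\bigl(sv+s^ey(s,\eta)\bigr)=\Psi(sv)+s^{2e}\eta w,\qquad y(s,0)=0,\qquad\partial_\eta y(s,0)=B(s)w.$$
\end{lem}

\begin{proof}
Taylor's formula gives
$$\Psi(sv+s^ey)=\Psi(sv)+s^ed\Psi(sv)y+s^{2e}Q(s,y),$$
with $Q$ smooth and $Q=O(|y|^2)$. Solve $y+B(s)Q(s,y)=\eta B(s)w$ by the ordinary implicit function theorem, and multiply this equation by $s^ed\Psi(sv)$.
\end{proof}

\begin{prop}\label{rank}
If $\Phi:(\R^n,0)\to(\R^m,0)$ is a pseudo-immersion, then some $n\times n$ minor of $d\Phi$ has a non-zero Taylor series. In particular $m\geq n$.
\end{prop}

\begin{proof}
We denote Taylor series by a hat. Suppose that $d\widehat\Phi$ has rank $r<n$ over the fraction field of $\R[[x]]$. After renumbering, the Jacobian determinant $\Delta$ of
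$$\Psi=(\Phi_1,\ldots,\Phi_r,x_{r+1},\ldots,x_n)$$
has a non-zero Taylor series. Choose $v$ such that $\Delta(sv)$ has finite order $e$. Apply Lemma \ref{tougeron} with $w=(0,\ldots,0,1)$, and put $\gamma(s,\eta)=sv+s^ey(s,\eta)$. Then $\Phi_j\circ\gamma$ is independent of $\eta$ for $j\leq r$, and the last component of $\gamma$ is $sv_n+s^{2e}\eta$.

Consider the matrix $d\widehat\Phi(\widehat\gamma)$ over the domain $\R[[s,\eta]]$. Its rank is at most $r$. Its first $r$ rows are independent, as one sees by setting $\eta=0$. These rows annihilate $\partial_\eta\widehat\gamma$, hence so do all the rows. Therefore $\widehat\Phi(\widehat\gamma)$ is independent of $\eta$.

Put $g(t)=\gamma(t,t)$ for $t\geq0$ and $g(t)=\gamma(t,0)$ for $t\leq0$. The two halves of $\Phi\circ g$ have the same Taylor series at $0$, so $\Phi\circ g$ is smooth. But the last component of $g$ is $tv_n+\max(t,0)^{2e+1}$, which is not smooth.
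\end{proof}

The case $n=2$ of the next result is due to Joris and Preissmann \cite{JP}.

\begin{thm}\label{equidim}
For every $n$, a smooth pseudo-immersion $\Phi:(\R^n,0)\to(\R^n,0)$ is a germ of diffeomorphism.
\end{thm}

\begin{proof}
Suppose that $\det d\Phi(0)=0$. By Proposition \ref{rank} there is $v$ such that $\det d\Phi(sv)$ has finite order $e\geq1$. The matrix $d\Phi(sv)^{-1}$ is unbounded as $s\to0$, because its determinant is. So we may choose $w$ such that
$$d\Phi(sv)^{-1}w=s^{-p}u(s),\qquad1\leq p\leq e,$$
with $u$ smooth and $u(0)\neq0$. The germ given by Lemma \ref{tougeron} for $\Psi=\Phi$ can be written
$$y(s,\eta)=\eta s^{e-p}u(s)+\eta^2z(s,\eta),$$
with $z$ smooth.

Put $M=6e+1$. For small $\delta>0$ and small $t$, set $s=t^2+\delta^2$ and $\eta=\delta^Ms^{-2e}$. Then $0<\eta\leq\delta^{M-4e}$, so we may define
$$f_\delta(t)=sv+s^ey(s,\eta)=sv+\delta^Ms^{-p}u(s)+\delta^{2M}s^{-3e}z(s,\eta).$$
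By construction
\begin{equation}\label{image}
\Phi(f_\delta(t))=\Phi\bigl((t^2+\delta^2)v\bigr)+\delta^Mw.
\end{equation}

Write $\sigma=1+\tau^2$. We have
\begin{multline*}
\delta^{2p-M}\bigl(f_\delta(\delta\tau)-\delta^2\sigma v\bigr)\\
=\sigma^{-p}u(\delta^2\sigma)+\delta^{2p+1}\sigma^{-3e}z\bigl(\delta^2\sigma,\delta^{M-4e}\sigma^{-2e}\bigr).
\end{multline*}
The right hand side is smooth in $(\tau,\delta)$ near $(0,0)$, and it equals $(1+\tau^2)^{-p}u(0)$ for $\delta=0$. All the even derivatives of $(1+\tau^2)^{-p}$ at $0$ are non-zero. Differentiating $2M$ times in $\tau$, we find $c>0$ such that
$$|f_\delta^{(2M)}(0)|\geq c\,\delta^{-M-2p}$$
for small $\delta$.

The curves $g_\delta(t)=f_\delta(\sqrt\delta\,t)$, $t\in[-1,1]$, tend uniformly to $0$ with $\delta$. By (\ref{image}) the maps $\Phi\circ g_\delta$ are bounded in every $C^j$. But $|g_\delta^{(2M)}(0)|\geq c\,\delta^{-2p}$ is unbounded. This contradicts Lemma \ref{splice}.
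\end{proof}

\begin{cor}
Let $n\geq1$. There is a pseudo-immersion $(\R^n,0)\to(\R^m,0)$ which is not an immersion if and only if $m>n$.
\end{cor}

\begin{proof}
The condition is necessary by Proposition \ref{rank} and Theorem \ref{equidim}. For $m>n$, the map $(x_1,\ldots,x_{n-1},x_n^2,x_n^3,0,\ldots,0)$ is an example by \cite{J}.
\end{proof}

\section{The criterion by rational curves}

\begin{defn}
Let $X\subset\R^n$ be a real algebraic set, let $\Phi:\R^n\to\R^m$ be a polynomial map and let $a\in X$. A contracted rational curve of $X$ through $a$ is a non-constant $c\in\C(u)^n$, regular at $u=0$, such that
$$c(0)=a,\qquad\Phi(c)=\Phi(a),\qquad h(c)=0\ \text{ for all }h\in\mathcal I(X).$$
\end{defn}

Such a curve need not be defined over $\R$, and $a$ may be its only real point.

\subsection{Contracted rational curves are obstructions}

No birationality is needed in this subsection.

\begin{thm}\label{obstruction}
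Let $\Phi:\R^n\to\R^m$ be a polynomial map. If a contracted rational curve of $\R^n$ passes through $a\in\R^n$, then the germ of $\Phi$ at $a$ is not a pseudo-immersion.
\end{thm}

\begin{proof}
We may assume that $a=0$ and $\Phi(0)=0$. Let $\ell\geq1$ bound the degree of $\Phi$, and let $c$ be the curve. After a homography fixing $0$, we may assume that $c$ is regular at infinity. Let $\prod_{j=1}^d(u-u_j)$ be the least common denominator of its components; the $u_j$ are non-zero and $d\geq1$. Write $c(u)=vu^e+O(u^{e+1})$ with $v\neq0$ and $e\geq1$. A bar denotes the conjugation of coefficients.

For small real $\varepsilon\geq0$ put
$$C_\varepsilon(\tau)=c\Bigl(\frac{\varepsilon}{\tau-i}\Bigr),\qquad q_\varepsilon(\tau)=\prod_{j=1}^d\Bigl(\tau-i-\frac{\varepsilon}{u_j}\Bigr).$$
Then $q_\varepsilon C_\varepsilon$ is polynomial, and $q_\varepsilon$ is coprime to $\overline q_\varepsilon$. Let $\chi_\varepsilon$ be the unique polynomial of degree less than $2d\ell$ such that
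$$\chi_\varepsilon\equiv1\pmod{q_\varepsilon^{\,\ell}},\qquad\chi_\varepsilon\equiv0\pmod{\overline q_\varepsilon^{\,\ell}}.$$
It depends continuously on $\varepsilon$, also at $\varepsilon=0$. By uniqueness $\overline\chi_\varepsilon=1-\chi_\varepsilon$. Consider the real rational map
$$H_\varepsilon=\chi_\varepsilon C_\varepsilon+\overline\chi_\varepsilon\overline C_\varepsilon.$$

We claim that $\Phi(H_\varepsilon)$ is a polynomial in $\tau$. Its poles can only be roots of $q_\varepsilon\overline q_\varepsilon$, and by conjugation it is enough to consider a root of $q_\varepsilon$. In the local ring of such a point, $q_\varepsilon C_\varepsilon$ and $q_\varepsilon H_\varepsilon$ are regular, and
$$H_\varepsilon-C_\varepsilon=(1-\chi_\varepsilon)(\overline C_\varepsilon-C_\varepsilon)$$
is divisible by $q_\varepsilon^{\ell-1}$. Now $\Phi(H_\varepsilon)=\Phi(H_\varepsilon)-\Phi(C_\varepsilon)$ is a sum of components of $H_\varepsilon-C_\varepsilon$, each multiplied by a polynomial of degree at most $\ell-1$ in $(H_\varepsilon,C_\varepsilon)$. So it is regular at this point, and the claim follows.

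Put $M=2d\ell+1$ and $f_\delta(t)=H_{\delta^M}(t/\delta)$ for small $\delta>0$. Consider the set of complex $t$ with $|t|\leq2$ and $|t\pm i\delta|\geq\delta$. On this set, with $\varepsilon=\delta^M$ and $\tau=t/\delta$, the maps $C_\varepsilon,\overline C_\varepsilon$ are $O(\delta^M)$ and $\chi_\varepsilon,\overline\chi_\varepsilon$ are $O(\delta^{-2d\ell})$. Hence $f_\delta=O(\delta)$ there. This set contains $[-1,1]$ and the circle $|t|=2$. So $f_\delta$ tends uniformly to $0$ on $[-1,1]$. By the claim and Cauchy's inequalities, the maps $\Phi\circ f_\delta$ are bounded in $C^j([-1,1])$ for every $j$.

As $\varepsilon\to0$, the maps $\varepsilon^{-e}H_\varepsilon$ converge uniformly on the disc $|\tau|\leq1/2$ to
$$R(\tau)=\frac{\chi_0(\tau)\,v}{(\tau-i)^e}+\frac{\overline\chi_0(\tau)\,\overline v}{(\tau+i)^e}.$$
Since $\chi_0(i)=1$, the map $R$ has a pole at $i$. It is not a polynomial, so $R^{(k)}(0)\neq0$ for some $k>Me$. Then
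$$f_\delta^{(k)}(0)=\delta^{Me-k}\bigl(R^{(k)}(0)+o(1)\bigr)$$
is unbounded. We conclude by Lemma \ref{splice}.
\end{proof}

\subsection{Smoothness in the absence of contracted rational curves}

Here the source may be singular.

\begin{thm}\label{sufficient}
Let $X\subset\R^n$ be a real algebraic set, and let $\Phi:\R^n\to\R^m$ be a polynomial map which is hereditarily birational on $X$. Let $U\subset X$ be open for the Euclidean topology. If no contracted rational curve of $X$ passes through a point of $U$, then $\Phi$ is a pseudo-immersion on $U$.
\end{thm}

\begin{proof}
Let $g:I\to U$ be continuous with $F=\Phi\circ g$ smooth, and suppose that $g$ is not smooth. There are a compact interval $I_0\subset I$ and $N\geq1$ such that $g$ is not $C^{N-1}$ in the interior of $I_0$. By Lemma \ref{campanato}, for every $\nu\geq1$ there is an interval $[t_\nu-r_\nu,t_\nu+r_\nu]\subset I_0$ such that
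\begin{equation}\label{far}
\max_{|s|\leq1}|g(t_\nu+r_\nu s)-P(s)|>\nu\,r_\nu^N
\end{equation}
for all real polynomial maps $P$ of degree at most $\nu$. Taking $P=0$ shows that $r_\nu\to0$. We discard finitely many indices and form the fields $K$, $L$, $k$ of Subsection \ref{asympt} with this sequence. Put $a=g(\lim_\omega t_\nu)\in U$.

\medskip
\noindent\emph{Step 1: the curve becomes meromorphic.}
Let $s=[s_\nu]\in K^\circ$. Then $r_\nu s_\nu\to0$ along $\omega$, so we may put
$$f(s)=[g(t_\nu+r_\nu s_\nu)]\in X(K).$$
By continuity of $g$, the point $f(s)$ lies in every ball of positive real radius centred at $a$. In particular its coordinates belong to $K^\circ$. Put
$$E(S)=\sum_{j\geq0}\Bigl[\frac{F^{(j)}(t_\nu)}{j!}\Bigr]\rho^jS^j.$$
Each derivative of $F$ is bounded near $I_0$. Hence the $j$-th coefficient of $E$ has norm at most $2^{-j}$, and $E\in K\langle S\rangle^m$. By Taylor's formula, $\Phi(f(s))$ differs from the sum of the terms of $E(s)$ of degree less than $j$ by an element of norm at most $2^{-j}$. Therefore
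\begin{equation}\label{lift}
\Phi(f(s))=E(s)\qquad(s\in K^\circ).
\end{equation}

By Proposition \ref{formulas}, $\Phi$ is injective on $X(K)$ and on $X(k)$. The first fact shows that $f(s)$ does not depend on the sequence representing $s$. Put $A=f(0)$, and let $\widetilde A\in X(k)$ be its reduction. The reduction of $E(s)$ does not depend on $s$, so the second fact gives
\begin{equation}\label{small}
\|f(s)-A\|<1\qquad(s\in K^\circ).
\end{equation}

Let $a_j,b_j$ be given by Proposition \ref{formulas}. Some $b_j(E(0))$ is non-zero. Let $j$ be the first index such that $b_j(E)\neq0$ in $K\langle S\rangle$, and put
$$G=a_j(E)/b_j(E).$$
By (\ref{lift}), we have $f(s)=G(s)$ for all $s\in K^\circ$ outside the finite zero set of $b_j(E)$. An element of the fraction field of $K\langle S\rangle$ with infinitely many zeros in $K^\circ$ is zero. Consequently
\begin{equation}\label{identities}
\Phi(G)=E,\qquad h(G)=0\ \text{ for all }h\in\mathcal I(X).
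\end{equation}
Moreover $\|G-A\|_1<1$, by (\ref{small}) and property (a).

\medskip
\noindent\emph{Step 2: $G$ has no pole in $L^\circ$.}
Suppose that $s_0\in L^\circ$ is a pole of some component of $G$, and consider the Gauss norms centred at $s_0$. By (b) there is $r\in(0,1)$ such that
$$\|G-A\|_r=1,\qquad\|G-A\|_{r'}<1\ \text{ for }r<r'\leq1.$$
Choose $\lambda\in K$ with $\|\lambda\|=r$, and let $\widetilde G\in k(i)(Z)^n$ be the reduction of $G(s_0+\lambda Z)$. By (c), the vector $\widetilde G-\widetilde A$ is non-zero and each of its non-zero components has negative degree. So $c(u)=\widetilde G(1/u)$ is non-constant and regular at $0$, with $c(0)=\widetilde A$.

We have $\|E-\Phi(A)\|_r\leq1/2$. Reducing (\ref{identities}) therefore gives
$$\Phi(c)=\Phi(\widetilde A),\qquad h(c)=0\ \text{ for all }h\in\mathcal I(X).$$

Choose a closed ball $B\subset\R^n$ of positive radius centred at $a$, with $B\cap X\subset U$. The point $\widetilde A$ satisfies the inequality defining $B$. Let $d$ bound the degrees of the numerators and of a common denominator of $c$. Consider the statement: ``there is a contracted rational curve of $X$ through a point of $B\cap X$, whose numerators and denominator have degree at most $d$''. After separating real and imaginary parts of the coefficients, it is a first order statement on ordered fields with parameters in $\R$. It holds over $k$. By the Tarski--Seidenberg principle it holds over $\R$, contrary to the hypothesis.

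\medskip
\noindent\emph{Step 3: conclusion.}
By Step 2, $G\in K\langle S\rangle^n$. For every $s\in K^\circ$, the identities (\ref{identities}) give $G(s)\in X(K)$ and $\Phi(G(s))=E(s)$. By (\ref{lift}) and injectivity, $f(s)=G(s)$ for all $s\in K^\circ$, now without exception.

Choose a truncation $P\in K[S]^n$ of $G$ with $\|G-P\|_1<2^{-N}$. Representing its coefficients by sequences, we get real polynomial maps $P_\nu$ of degree at most $\deg P$. For large $\nu$, (\ref{far}) gives $s_\nu\in[-1,1]$ with
$$|g(t_\nu+r_\nu s_\nu)-P_\nu(s_\nu)|>r_\nu^N.$$
For $s=[s_\nu]\in K^\circ$ we obtain $\|G(s)-P(s)\|=\|f(s)-P(s)\|\geq2^{-N}$. This contradicts the choice of $P$.
\end{proof}

\subsection{The criterion}

Theorems \ref{obstruction} and \ref{sufficient} and Corollary \ref{germ} together give the main result.

\begin{thm}\label{main}
Let $\Phi:\R^n\to\R^m$ be a polynomial map which is hereditarily birational on $\R^n$, and let $U\subset\R^n$ be open. The following properties are equivalent:
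\begin{enumerate}
\item[1)] $\Phi$ is a pseudo-immersion on $U$.
\item[2)] No contracted rational curve of $\R^n$ passes through a point of $U$.
\end{enumerate}
The germ of $\Phi$ at a point is a pseudo-immersion if and only if 2) holds for some neighbourhood of this point.
\end{thm}

\begin{ex}
Let $p\in\R[x,y]$ have the origin as its only real zero. By Example \ref{exh} and L\"uroth's theorem, the map $(p,px,py)$ is a pseudo-immersion if and only if every irreducible component of the complex curve $p=0$ through the origin has positive geometric genus.

This fails for $p=x^2+y^2$. It holds for $p=x^2+y^2+x^4+y^4$. Indeed the only singular point of this projective quartic is a node, so it is irreducible of genus $2$. In particular, a polynomial pseudo-immersion need not have finite multiplicity.
\end{ex}

\begin{rem}
A polynomial pseudo-immersion need not be hereditarily birational, as the diffeomorphism $t\mapsto t+t^3$ shows. On the other hand, the hypothesis of Theorem \ref{main} cannot be replaced by injectivity on $\R^n$: the map $t\mapsto t^3$ contracts no curve and is not a pseudo-immersion.
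\end{rem}

\section{Applications}

\subsection{Finite extensions and smooth functions}

The theorem of Joris is the case $\R[t^2,t^3]\subset\R[t]$ of the following result. Nothing is required of the non-real prime ideals.

\begin{cor}\label{finite}
Let $A\subset B$ be a finite extension of finitely generated $\R$-algebras such that $\RSp B\to\RSp A$ is bijective and equiresidual. For every smooth manifold $M$, every morphism of $\R$-algebras $A\to C^\infty(M)$ extends uniquely to $B$.
\end{cor}

\begin{proof}
Choosing generators, identify the sets of real points of $B$ and $A$ with algebraic sets $X\subset\R^n$ and $Y\subset\R^m$. The extension is given by a polynomial map $\Phi$. It is hereditarily birational on $X$, and it maps $X$ bijectively onto $Y$. Since the extension is finite, $\Phi:X\to Y$ is proper, hence a homeomorphism. For the same reason its fibres in $X(\C)$ are finite, so it contracts no curve.

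A morphism $A\to C^\infty(M)$ is the same as a smooth map $F:M\to\R^m$ with values in $Y$. Its unique lift $g:M\to X$ is continuous. By Theorem \ref{sufficient}, $g$ is smooth along every smooth curve of $M$. A map with this property is smooth, by Boman's theorem \cite{Bo}.
\end{proof}

\subsection{Homogeneous maps and finite dimensional algebras}

\begin{cor}\label{homogeneous}
Let $\Phi:\R^n\to\R^m$ be a polynomial map whose components are weighted homogeneous of positive degree, for positive integer weights $w_1,\ldots,w_n$. If its germ at $0$ is a pseudo-immersion, then $0$ is its only complex zero.
\end{cor}

\begin{proof}
A complex zero $z\neq0$ gives the contracted rational curve $c(u)=(u^{w_1}z_1,\ldots,u^{w_n}z_n)$. We apply Theorem \ref{obstruction}.
\end{proof}

The next statement contains the results of \cite{JP} on the complex numbers and the quaternions.

\begin{cor}
Let $D$ be a finite dimensional associative $\R$-algebra with unit. The map $g\mapsto(g^2,g^3)$ is a pseudo-immersion on $D$ if and only if $D$ is a product of copies of $\R$ and $\C$.
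\end{cor}

\begin{proof}
If it is a pseudo-immersion, then $D\otimes_\R\C$ has no non-zero element of square zero, by Corollary \ref{homogeneous}. By Wedderburn's theorem $D\otimes_\R\C$ is a product of copies of $\C$. So $D$ is commutative and reduced, hence a product of copies of $\R$ and $\C$.

Conversely, it is enough to treat $D=\R$ and $D=\C$. There the map is hereditarily birational, since $g=g^3\,\overline{g^2}/|g^2|^2$ for $g\neq0$, and its complex fibres are finite. We apply Theorem \ref{main}.
\end{proof}

\subsection{Non-existence of a semialgebraic criterion}

Let $V\subset\C^N$ be the zero set of complex polynomials $q_1,\ldots,q_r$, and let $s\in V$. Identify $\C^N$ with $\R^{2N}$. Let $h_s$ be the list of the real and imaginary parts of the functions
$$z_j\overline z_k\quad(1\leq j,k\leq N),\qquad q_l(s+z)\quad(1\leq l\leq r).$$
Their only common real zero is the origin. We denote by $\Phi_s$ the map $\Phi_{h_s}$ of Example \ref{exh}.

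\begin{prop}\label{universal}
The germ of $\Phi_s$ at $0$ is a pseudo-immersion if and only if no rational curve contained in $V$ passes through $s$. In that case $\Phi_s$ is a pseudo-immersion on $\R^{2N}$.
\end{prop}

\begin{proof}
On the complexification of $\R^{2N}$ we use the coordinates $(z,z')$ extending $(z,\overline z)$. The complex fibre of $\Phi_s$ over $0$ is defined by $z_jz'_k=0$, $q_l(s+z)=0$ and $\overline q_l(\overline s+z')=0$. It is therefore
$$\bigl((V-s)\times\{0\}\bigr)\cup\bigl(\{0\}\times(\overline V-\overline s)\bigr),$$
where $\overline V$ is the conjugate of $V$. A rational curve in this fibre lies in one of the two pieces, and the only real point of the fibre is $0$. The other complex fibres have at most one point. We conclude by Theorem \ref{main}.
\end{proof}

For $n=1$, the criterion of \cite{JP} only asks which coefficients of a polynomial map vanish. In several variables no finite system of polynomial equations and inequalities on the coefficients can play this role, even in bounded degree.

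\begin{thm}
There is an integer $m$ such that, in the space of polynomial maps $(\R^6,0)\to(\R^m,0)$ of degree at most $5$, the maps whose germ at $0$ is a pseudo-immersion do not form a semialgebraic set. The same holds for the maps which are pseudo-immersions on $\R^6$.
\end{thm}

\begin{proof}
Let $V\subset\C^3$ be the surface $z_1^4+z_2^4+z_3^4=1$. The maps $\Phi_s$, $s\in V$, have degree at most $5$, and their coefficients are polynomial in the real and imaginary parts of $s$. Suppose that one of the two sets in the statement is semialgebraic. By Proposition \ref{universal}, the union $T\subset\R^6$ of the rational curves of $V$ is then semialgebraic.

The projective closure of $V$ is a K3 surface. A complex projective K3 surface contains infinitely many rational curves \cite{CGL}, and only countably many since it is not uniruled \cite[Ch. 13]{Hu}. Only finitely many of them lie at infinity. So $T$ is a countably infinite union of real algebraic sets of dimension $2$, any two of which meet in a finite set.

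By Baire's theorem the semialgebraic set $T$ has dimension $2$, and so has its Zariski closure in $\R^6$. Each of our curves contains a $2$-dimensional irreducible component of this closure, and no two curves contain the same one. This is impossible, since there are finitely many components.
\end{proof}

\end{document}
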